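\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the branching theorem for the $p'$-subgraph of the Young graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$. Giannelli, Law and Martin determined how many irreducible constituents of $p'$-degree can occur when an irreducible character of $\fS_n$ of $p'$-degree is restricted to $\fS_{n-1}$. We give a short proof of their results, in which the upper bounds and the constructions come from a single statement about disjoint pairs of adjacent runners on the abacus.
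\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\chi^\lambda$ for the irreducible character of the symmetric group $\fS_n$ labelled by a partition $\lambda\vdash n$. The Young graph $\mathbb{Y}$ joins $\lambda$ to each $\mu\vdash n-1$ for which $\chi^\mu$ occurs in the restriction of $\chi^\lambda$ to $\fS_{n-1}$. Given a prime $p$, we call $\lambda$ a \emph{$p'$-partition}, and write $\lambda\vdash_{p'}n$, if $p\nmid\chi^\lambda(1)$. These partitions induce a subgraph $\mathbb{Y}_{p'}$ of $\mathbb{Y}$.

Ayyer, Prasad and Spallone \cite{APS} discovered that $\mathbb{Y}_{2'}$ is a tree: each of its vertices at level $n\geq 1$ has exactly one neighbour at level $n-1$. For odd $p$ there may be several such neighbours, and the possible numbers were found by Giannelli, Law and Martin \cite{GLM} (see also \cite{Law}). The purpose of this note is to simplify their proof.

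For $\lambda\vdash_{p'}n$, let $\lambda^-_{p'}$ be the set of $p'$-partitions of $n-1$ adjacent to $\lambda$, and put
$$\cE_n=\{|\lambda^-_{p'}|\ :\ \lambda\vdash_{p'}n\},\qquad br(n)=\max\cE_n .$$
The four theorems below are those of \cite{GLM}, and the first is the main one. The function $\Phi$ is recalled in Definition~\ref{def:Phi}.

\begin{thmA}
Let $p$ be a prime and $n\in\N$. Write $n=\sum_{j=1}^t a_jp^{n_j}$ with $1\le a_j\le p-1$ and $0\le n_1<\cdots<n_t$, and set $m_j=\sum_{i<j}a_ip^{n_i}$. Then $\cE_n=\{1,2,\ldots,br(n)\}$, and
$$br(n)=br(a_1p^{n_1})+\sum_{j=2}^t\Phi(a_j,br(m_j)).$$
\end{thmA}

The recursion starts from $br(2^k)=1$ if $p=2$, and from the following values if $p$ is odd. We write $f(x)$ for the largest $y\in\N_0$ with $y(y+1)\le x$.

\begin{thmB}
If $p$ is an odd prime, $1\le a\le p-1$ and $k\in\N_0$, then
$$br(ap^k)=\begin{cases}
f(2a) & \text{if } k=0,\\
p-1+2\lfloor\frac{2a-(p-1)}{6}\rfloor & \text{if } k=1 \text{ and } a>\frac p2,\\
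2a & \text{in all other cases.}
\end{cases}$$
\end{thmB}

The last two results compare $br(n)$ with the simpler quantity
$$\mathcal{B}_n=br(a_1p^{n_1})+\sum_{j=2}^t\lfloor a_j/2\rfloor.$$

\begin{thmC}
In the notation of Theorem A, $1\le br(n)\le\mathcal{B}_n\le 2a_1+\sum_{j=2}^t\lfloor a_j/2\rfloor$.
\end{thmC}

\begin{thmD}
Every $n\in\N$ satisfies $\mathcal{B}_n-br(n)<\frac p2\log_2p$.
\end{thmD}

Like \cite{APS} and \cite{GLM}, we strip off the leading $p$-adic digit of $n$ by passing to a core, and like \cite{GLM} we count removable nodes on pairs of adjacent runners. The longest part of \cite{GLM} is the base of this induction, $n=ap^k$. It is divided there into three ranges of $(a,k)$ with $k\ge1$, each with its own families of partitions. One range needs $p$-quotient computations, and another needs doubled abaci and a parity argument. Three observations allow us to avoid all of this.

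\begin{itemize}
\item[-] If $n=ap^k$ with $k\geq 1$, then removing a node from a $p'$-partition of $n$ gives a $p'$-partition exactly when the content of the node is prime to $p$ (Theorem~\ref{thm:nodes}).
\item[-] On \emph{disjoint} pairs of adjacent runners, the possible numbers of removable nodes are described by one quadratic inequality (Proposition~\ref{prop:pairs}). This gives the inductive step, including all intermediate values.
\item[-] The pairs of runners relevant to $n=ap^k$ overlap, but they fall into two families of disjoint pairs. Bounding each family separately is already sharp, so the same proposition gives the base case for all $a$ and all $k\ge1$ at once (Section~\ref{sec:base}).
\end{itemize}

Several ingredients have antecedents in \cite{GLM}, whose arXiv numbering we use. Lemma~\ref{lem:two}(i) is a form of \cite[Lemma 2.5]{GLM}; such weight computations are familiar in block theory (see for instance \cite[Section 3]{Hem}). Proposition~\ref{prop:pairs} contains \cite[Lemma 3.10]{GLM} and uses the same extremal runners, but obtains the upper bound differently. Theorem~\ref{thm:nodes} recovers \cite[Lemma 3.8]{GLM} and extends \cite[Lemma 5.8]{GLM} from $k=1$ to all $k\geq 1$. Placing the weight on alternate runners is the idea of \cite[Lemma 5.9]{GLM}. None of these results is assumed: we rely only on the branching rule, the hook length formula and the basic properties of the abacus.

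\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $[u,v]$ denotes the set of integers $t$ with $u\le t\le v$. We begin with the two numerical functions that appear in the results.

\begin{defn}\label{def:Phi}
For $a\in\N_0$ and $L\in\N$, with $(y_1,\ldots,y_L)$ ranging over $\N_0^L$, set
$$\Phi(a,L)=\max\Big\{\sum_i y_i\ :\ \sum_i y_i(y_i+1)\le a\Big\},\qquad
\Psi(a,L)=\max\Big\{\sum_i y_i\ :\ \sum_i y_i^2\le a\Big\}.$$
\end{defn}

In \cite{GLM}, $\Phi(a,L)$ is the maximum of $\sum_i f(x_i)$ over all $(x_1,\ldots,x_L)\in\N_0^L$ with $\sum_i x_i\le a$. The substitutions $y_i=f(x_i)$ and $x_i=y_i(y_i+1)$ show that the two definitions agree.

Clearly $\Phi(a,L)$ is non-decreasing in $L$. Lowering a positive $y_i$ by $1$ preserves either constraint, so in both cases $\sum_i y_i$ takes every value from $0$ up to its maximum. Finally,
\begin{equation}\label{eq:Phi}
\min\{L,\lfloor a/2\rfloor\}\le\Phi(a,L)\le\lfloor a/2\rfloor .
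\end{equation}
For the first inequality take all $y_i\in\{0,1\}$, and for the second use $2y\le y(y+1)$.

\subsection{Runners and partitions}
Let $I_s=\{t\in\Z: t<s\}$. A \emph{runner} is a subset $S\subseteq\Z$ differing from $I_0$ in finitely many elements. Its elements are called \emph{beads}, and the other integers \emph{gaps}. The \emph{weight} and the \emph{height} of $S$ are
$$w(S)=|\{(g,b): g<b,\ g\notin S,\ b\in S\}|,\qquad h(S)=|S\setminus I_0|-|I_0\setminus S|.$$
Inserting a bead raises the height by $1$. Hence $h(I_s)=s$, and any two runners satisfy
\begin{equation}\label{eq:height}
h(T)-h(S)=|T\setminus S|-|S\setminus T|.
\end{equation}

\begin{lem}\label{lem:two}
Let $S$ and $T$ be runners, and put $d=h(T)-h(S)$ and $r=|T\setminus S|$.
\begin{itemize}
\item[(i)] Transferring a bead $t\in T\setminus S$ from $T$ to $S$ changes $w(S)+w(T)$ by $d-1$.
\item[(ii)] We have $r\ge d$ and $r(r-d)\le w(S)+w(T)$.
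\end{itemize}
\end{lem}

\begin{proof}
(i) Inserting $t$ in $S$ changes $w(S)$ by the number of gaps less than $t$ minus the number of beads greater than $t$. This is $|I_t\setminus S|-|S\setminus I_t|=t-h(S)$, by \eqref{eq:height}. The same formula, applied to $T\setminus\{t\}$, shows that deleting $t$ from $T$ changes $w(T)$ by $h(T)-1-t$. Now add.

(ii) That $r\ge d$ follows from \eqref{eq:height}. Transfer all $r$ beads of $T\setminus S$, one at a time. Each transfer lowers the difference of the heights by $2$, so by (i) the total weight changes by
$$(d-1)+(d-3)+\cdots+(d-2r+1)=-r(r-d).$$
The final total weight is non-negative, and the inequality follows.
\end{proof}

We use the following standard description of hooks and cores (see \cite[Section 2.7]{JK} or \cite[Chapter I]{Ols}). The map $\lambda\mapsto X=\{\lambda_i-i: i\geq 1\}$ is a bijection from partitions to runners of height $0$. The hooks of $\lambda$ of length $\ell$ correspond to the pairs $b\in X$, $b-\ell\notin X$, and removing the hook moves the bead $b$ to $b-\ell$. The \emph{content} of the node $(i,j)$ is $j-i$. Thus $\lambda$ has a removable node of content $c$ if and only if $c\in X$ and $c-1\notin X$.

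For $e\geq 2$, the runners of the \emph{$e$-abacus} of $\lambda$ are
$$X_c=\{t\in\Z: c+et\in X\}\qquad(c\in\Z).$$
The runner $X_{c+e}$ is just $X_c$ translated by $-1$, and we regard it as the same runner with its rows renumbered. The \emph{$e$-weight} $w_e(\lambda)=w(X_0)+\cdots+w(X_{e-1})$ is the number of hooks of $\lambda$ of length divisible by $e$. The \emph{$e$-core} $C_e(\lambda)$ is obtained by replacing each $X_c$ with $I_{h(X_c)}$, and
\begin{equation}\label{eq:size}
|\lambda|=|C_e(\lambda)|+e\,w_e(\lambda).
\end{equation}
Moving a bead by a multiple of $e$ leaves every $h(X_c)$ unchanged, so $C_e(C_{e'}(\lambda))=C_e(\lambda)$ whenever $e\mid e'$.

\begin{notation}
We write $r_e(\lambda,c)=|X_c\setminus X_{c-1}|$ and $d_e(\lambda,c)=h(X_c)-h(X_{c-1})$.
\end{notation}

Both numbers depend on $c$ only modulo $e$. The first counts the removable nodes of $\lambda$ whose content is congruent to $c$ modulo $e$. The second depends on $\lambda$ only through $C_e(\lambda)$. For the empty partition we have $X_0=\cdots=X_{e-1}=I_0$ and $X_{-1}=I_1$, so
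\begin{equation}\label{eq:empty}
d_e(\emptyset,c)=0\iff e\nmid c.
\end{equation}
If $\mu$ is obtained from $\lambda$ by removing a node of content $c$, then Lemma~\ref{lem:two}(i) gives
\begin{equation}\label{eq:remove}
w_e(\mu)=w_e(\lambda)+d_e(\lambda,c)-1.
\end{equation}

Call a set $M\subseteq\Z$ \emph{$e$-separated} if no two distinct elements of $M$ differ by $0$ or $\pm1$ modulo $e$. This means that the pairs of runners $(X_{c-1},X_c)$, for $c\in M$, are disjoint. The next result is our main tool.

\begin{prop}\label{prop:pairs}
Let $\gamma$ be an $e$-core, $a\in\N_0$ and $d\in\{0,1\}$. Let $M$ be an $e$-separated set such that $d_e(\gamma,c)=d$ for all $c\in M$.
\begin{itemize}
\item[(i)] If $C_e(\lambda)=\gamma$ and $w_e(\lambda)=a$, then the numbers $r_c=r_e(\lambda,c)$ satisfy
\begin{equation}\label{eq:quad}
r_c\ge d\quad(c\in M)\qquad\text{and}\qquad\sum_{c\in M}r_c(r_c-d)\le a.
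\end{equation}
\item[(ii)] Conversely, every family of integers $(r_c)_{c\in M}$, not all zero, satisfying \eqref{eq:quad} arises from such a $\lambda$. One can choose $\lambda$ to differ from $\gamma$ only on the runners indexed by $M$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{lem:two}(ii) to each pair $(X_{c-1},X_c)$ and sum over these disjoint pairs.

For (ii), let $c\in M$. Runners $c-1$ and $c$ of $\gamma$ are $I_s$ and $I_{s+d}$, for some $s$ depending on $c$. Advance each of the $r_c$ largest beads of runner $c$ by $r_c-d$ rows, so that this runner becomes
$$I_{s+d-r_c}\cup[s,s+r_c-1].$$
It now has weight $r_c(r_c-d)$ and exactly $r_c$ beads outside $I_s$. Do this for every $c\in M$. Then choose one $c$ with $r_c>0$, and advance the largest bead of that runner until the total weight is $a$. This bead stays outside $I_s$. No height has changed, and no runner $c-1$ with $c\in M$ has been touched, so the resulting partition is as required.
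\end{proof}

\subsection{Degrees prime to $p$}
Fix a prime $p$. By the branching rule, the restriction of $\chi^\lambda$ to $\fS_{n-1}$ is the sum of the $\chi^\mu$ with $\mu$ obtained from $\lambda$ by removing one node. We call a removable node a \emph{$p'$-node} if the corresponding $\mu$ is a $p'$-partition (the empty partition counts as one). So $|\lambda^-_{p'}|$ is the number of $p'$-nodes of $\lambda$. Comparing degrees shows that every non-empty $p'$-partition has a $p'$-node; hence $\cE_n$ is a non-empty set of positive integers.

The following criterion is due to Macdonald \cite{Mac}. We include the proof.

\begin{lem}\label{lem:Mac}
Let $\lambda\vdash n$.
\begin{itemize}
\item[(i)] $\lambda$ is a $p'$-partition if and only if $w_{p^j}(\lambda)=\lfloor n/p^j\rfloor$ for all $j\ge1$.
\item[(ii)] Suppose that $n=ap^k+m$ with $k\geq 1$, $1\le a<p$ and $0\le m<p^k$. Then $\lambda$ is a $p'$-partition if and only if $C_{p^k}(\lambda)\vdash_{p'}m$.
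\end{itemize}
\end{lem}

\begin{proof}
By the hook length formula, Legendre's formula and \eqref{eq:size}, the exponent of $p$ in $\chi^\lambda(1)$ is
$$\sum_{j\ge1}\Big(\lfloor n/p^j\rfloor-w_{p^j}(\lambda)\Big)=\sum_{j\ge1}\big\lfloor|C_{p^j}(\lambda)|/p^j\big\rfloor .$$
The two sums agree term by term, so all terms are non-negative, and (i) follows. For (ii), put $\gamma=C_{p^k}(\lambda)$. The right-hand sum is the same for $\lambda$ and $\gamma$, since their $p^j$-cores agree for $j\le k$ and the terms with $j>k$ vanish. If the sum is zero, then the term $j=k$ gives $|\gamma|<p^k$, and so $|\gamma|=m$ by \eqref{eq:size}.
\end{proof}

\section{The $p'$-nodes and the proofs of Theorems A and C}\label{sec:AC}

Here we locate the $p'$-nodes of a $p'$-partition and carry out the inductive step of Theorem A. We start with a test that involves only contents and cores.

\begin{lem}\label{lem:test}
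Let $\lambda\vdash_{p'}n$, where $1\le n<p^{k+1}$. A removable node of $\lambda$ of content $c$ is a $p'$-node if and only if
\begin{equation}\label{eq:test}
d_{p^j}(\lambda,c)=\begin{cases}0&\text{if }p^j\mid n,\\ 1&\text{if }p^j\nmid n\end{cases}\qquad\text{for all } j\in[1,k].
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be the result of removing the node. By Lemma~\ref{lem:Mac}(i) and \eqref{eq:remove},
$$w_{p^j}(\mu)=\lfloor n/p^j\rfloor+d_{p^j}(\lambda,c)-1.$$
The partition $\mu$ is a $p'$-partition exactly when this equals $\lfloor(n-1)/p^j\rfloor$ for all $j\geq 1$. For $j\le k$ the requirement is \eqref{eq:test}. For $j>k$ it is automatic, because $|\mu|<p^j$.
\end{proof}

\begin{notation}
In the next two statements, $q=p^k$ and $n=aq+m$, where $k\ge1$, $1\le a<p$ and $0\le m<q$.
\end{notation}

\begin{thm}\label{thm:nodes}
Let $\lambda\vdash_{p'}n$ and $\gamma=C_q(\lambda)$, and consider a removable node of $\lambda$ of content $c$.
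\begin{itemize}
\item[(i)] If $m=0$, it is a $p'$-node if and only if $p\nmid c$.
\item[(ii)] If $m>0$, it is a $p'$-node if and only if $c$ is congruent modulo $q$ to the content of a $p'$-node of $\gamma$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Mac}(ii), $\gamma\vdash_{p'}m$. For $j\le k$ we have $d_{p^j}(\lambda,c)=d_{p^j}(\gamma,c)$ and $n\equiv m\pmod{p^j}$. So condition \eqref{eq:test} is the same for $\lambda$ and for $\gamma$, and it depends only on $c$ modulo $q$.

If $m=0$ then $\gamma=\emptyset$. By \eqref{eq:empty}, the condition says that none of $p,\ldots,p^k$ divides $c$, and this proves (i).

Let $m>0$. If $c$ is congruent to the content of a $p'$-node of $\gamma$, then \eqref{eq:test} holds, by Lemma~\ref{lem:test} applied to $\gamma$. Conversely, if \eqref{eq:test} holds then $r_q(\gamma,c)\ge d_q(\gamma,c)=1$. Hence $\gamma$ has a removable node of content congruent to $c$, and this is a $p'$-node by Lemma~\ref{lem:test}.
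\end{proof}

\begin{prop}\label{prop:step}
If $m>0$, then $\displaystyle\cE_n=\bigcup_{L\in\cE_m}[L,\,L+\Phi(a,L)]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Mac}(ii), the $p'$-partitions of $n$ are the partitions of $q$-weight $a$ whose $q$-core is some $\gamma\vdash_{p'}m$. (Every partition of $m<q$ is a $q$-core.) Fix $\gamma$, let $M$ be the set of contents of its $p'$-nodes, and put $L=|M|=|\gamma^-_{p'}|\geq 1$.

The contents of two distinct removable nodes of $\gamma$ differ by at least $2$ and by at most $m-1\le q-2$, so $M$ is $q$-separated. Moreover $d_q(\gamma,c)=1$ for all $c\in M$, by Lemma~\ref{lem:test}. If $\lambda\vdash n$ has $q$-core $\gamma$, then Theorem~\ref{thm:nodes}(ii) gives
$$|\lambda^-_{p'}|=\sum_{c\in M}r_q(\lambda,c)=L+\sum_{c\in M}y_c,\qquad\text{where } y_c=r_q(\lambda,c)-1.$$
By Proposition~\ref{prop:pairs} with $d=1$, the families $(y_c)$ that occur are precisely those with $y_c\geq 0$ and $\sum_c y_c(y_c+1)\le a$. Their sums fill the interval $[0,\Phi(a,L)]$.
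\end{proof}

It remains to treat integers with a single non-zero digit. The following theorem does so; it is proved in Section~\ref{sec:base}, using only the results above.

\begin{thm}\label{thm:base}
Let $1\le a<p$ and $k\in\N_0$. Then $\cE_{ap^k}=[1,b]$, where
$$b=\begin{cases}
f(2a)&\text{if }k=0,\\
1&\text{if }k\ge1\text{ and }p=2,\\
2\,\Psi\big(a,\tfrac12p^{k-1}(p-1)\big)&\text{if }k\ge1\text{ and }p\text{ is odd}.
\end{cases}$$
\end{thm}

\begin{proof}[Proof of Theorem A]
We use induction on $t$, the case $t=1$ being Theorem~\ref{thm:base}. Let $t\ge2$, so that $n=a_tp^{n_t}+m_t$ with $0<m_t<p^{n_t}$. By induction, $\cE_{m_t}=[1,br(m_t)]$. Since $L+\Phi(a_t,L)$ increases with $L$, Proposition~\ref{prop:step} gives
$$\cE_n=[1,\ br(m_t)+\Phi(a_t,br(m_t))].$$
Substituting the formula for $br(m_t)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem A and \eqref{eq:Phi} give $1\le br(n)\le\mathcal{B}_n$. Since $f(2a)\le a$ and $\Psi(a,L)\le a$, Theorem~\ref{thm:base} gives $br(a_1p^{n_1})\le 2a_1$.
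\end{proof}

For $p=2$ we obtain $br(n)=\mathcal{B}_n=1$ for all $n$, which is the theorem of \cite{APS}.

\section{The difference $\mathcal{B}_n-br(n)$}\label{sec:D}

Theorem D holds because every digit that contributes to the difference at least doubles the value of $br$. This doubling also underlies \cite[Section 4]{GLM}.

\begin{proof}[Proof of Theorem D]
Put $m_{t+1}=n$ and $L_j=br(m_j)$ for $j\in[2,t+1]$. By Theorem A, $L_{j+1}=L_j+\Phi(a_j,L_j)$ and
$$\mathcal{B}_n-br(n)=\sum_{j=2}^t\big(\lfloor a_j/2\rfloor-\Phi(a_j,L_j)\big).$$
Let $J=\{j\in[2,t]: L_j<\lfloor a_j/2\rfloor\}$. By \eqref{eq:Phi}, the terms with $j\notin J$ vanish, so we may assume that $J\ne\emptyset$. For $j\in J$ the term is less than $p/2$, and \eqref{eq:Phi} gives $L_{j+1}\ge2L_j$. The sequence $(L_j)$ is positive and non-decreasing, so the largest $j\in J$ satisfies $2^{|J|-1}\le L_j<p/2$. Hence $|J|<\log_2p$, and the sum is less than $\frac p2\log_2p$.
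\end{proof}

\section{The set $\cE_{ap^k}$ and the proof of Theorem B}\label{sec:base}

We now prove Theorem~\ref{thm:base}. Theorem B then follows by evaluating $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Suppose first that $k=0$. All partitions of $a$ and of $a-1$ are $p'$-partitions, so $|\lambda^-_{p'}|$ is the number $r$ of distinct parts of $\lambda$. A value $r\geq 1$ occurs if and only if $1+2+\cdots+r\le a$: for sufficiency, lengthen the first row of $(r,r-1,\ldots,1)$. Thus $\cE_a=[1,f(2a)]$.

Now let $k\ge1$ and $q=p^k$. By Lemma~\ref{lem:Mac}(ii), the $p'$-partitions of $aq$ are the partitions with empty $q$-core and $q$-weight $a$. Divide the integers in $[0,q-1]$ that are prime to $p$ into two sets: $M$ consists of those whose remainder modulo $p$ is odd, and $M'$ of those whose remainder is even. Neither set contains $0$ or two consecutive integers, so both are $q$-separated. By \eqref{eq:empty}, $d_q(\emptyset,c)=0$ on both. For $\lambda\vdash_{p'}aq$ and $r_c=r_q(\lambda,c)$, Theorem~\ref{thm:nodes}(i) and Proposition~\ref{prop:pairs}(i) therefore give
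\begin{equation}\label{eq:split}
|\lambda^-_{p'}|=\sum_{c\in M}r_c+\sum_{c\in M'}r_c,\qquad\sum_{c\in M}r_c^2\le a,\qquad\sum_{c\in M'}r_c^2\le a.
\end{equation}
If $p=2$, then $a=1$ and $M'=\emptyset$, so $\cE_q=\{1\}$.

Let $p$ be odd. Then $M'=\{c+1:c\in M\}$, and both sets have $H=\frac12p^{k-1}(p-1)$ elements. So \eqref{eq:split} yields $|\lambda^-_{p'}|\le2\Psi(a,H)$. It remains to show that $2s$ and $2s-1$ lie in $\cE_{aq}$ for each $s\in[1,\Psi(a,H)]$.

\smallskip

\noindent\emph{The value $2s$.} Choose non-negative integers $(y_c)_{c\in M}$ with $\sum_c y_c=s$ and $\sum_c y_c^2\le a$. Since $1\in M$, we may permute them so that $y_1>0$. Proposition~\ref{prop:pairs}(ii) provides $\lambda\vdash_{p'}aq$ with $r_c=y_c$ for all $c\in M$, and with $X_c=I_0$ for all $c\in[0,q-1]\setminus M$. For $c\in M$ we then have $X_{c-1}=X_{c+1}=I_0$ and $h(X_c)=0$, so
$$r_{c+1}=|I_0\setminus X_c|=|X_c\setminus I_0|=r_c=y_c.$$
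Hence $|\lambda^-_{p'}|=2s$ by \eqref{eq:split}.

\smallskip

\noindent\emph{The value $2s-1$.} Keep this $\lambda$. As $y_1>0$, the runner $X_1$ has a bead $u\ge0$ and a gap $v<0$. Transfer the bead $u$ from $X_1$ to $X_0=I_0$, and the bead $v$ from $X_0$ to $X_1$. This removes one node, adds one node and preserves all heights, so the result is again a $p'$-partition of $aq$. The set $X_1\setminus X_0$ loses $u$ and gains $v$, so $r_1$ is unchanged. The set $X_2\setminus X_1=I_0\setminus X_1$ loses only $v$, so $r_2$ drops by $1$. The numbers $r_c$ with $c\in[3,q-1]$ are unaffected, and $r_0$ does not appear in \eqref{eq:split}. The new partition therefore has exactly $2s-1$ $p'$-nodes.
\end{proof}

\begin{rem}
Take $p=q=5$, $a=2$ and $y_1=y_3=1$. The two abaci of the proof are shown below, with $\bullet$ for a bead and $\circ$ for a gap. All earlier rows are full and all later rows are empty.
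$$\begin{array}{r|ccccc}
&0&1&2&3&4\\ \hline
-1&\bullet&\circ&\bullet&\circ&\bullet\\
0&\circ&\bullet&\circ&\bullet&\circ
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{r|ccccc}
&0&1&2&3&4\\ \hline
-1&\circ&\bullet&\bullet&\circ&\bullet\\
0&\bullet&\circ&\circ&\bullet&\circ
\end{array}$$
They represent $(4,3,2,1)$ and $(4,2,2,1,1)$. On restriction to $\fS_9$ the degrees split as $768=168+216+216+168$ and $567=162+189+216$, giving four and three constituents of degree prime to $5$.
\end{rem}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:base} we may assume that $k\ge1$, and then $br(ap^k)=2\Psi(a,H)$ with $H=\frac12p^{k-1}(p-1)$. If $k\ge2$ or $a<p/2$, then $a\le H$. In this case $\Psi(a,H)=a$, because $y\le y^2$ and we may take $a$ of the $y_i$ equal to $1$ and the others equal to $0$.

Otherwise $k=1$ and $H=\frac{p-1}{2}<a\le2H$. Put $g=\lfloor(a-H)/3\rfloor$, so that $0\le g\le H$. Every integer $y$ satisfies $(y-1)(y-2)\ge0$, that is, $3y\le y^2+2$. Summing gives $3\Psi(a,H)\le a+2H$, and so $\Psi(a,H)\le H+g$. Equality is reached by taking $g$ of the $y_i$ equal to $2$ and the others equal to $1$, since then $\sum_i y_i^2=H+3g\le a$. Therefore
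\[br(ap)=2H+2g=p-1+2\left\lfloor\frac{2a-(p-1)}{6}\right\rfloor.\qedhere\]
\end{proof}

\begin{thebibliography}{GLM}

\bibitem[APS]{APS}
A.~Ayyer, A.~Prasad and S.~Spallone, Odd partitions in Young's lattice, \emph{S\'em. Lothar. Combin.} \textbf{75} (2016), Article B75g.

\bibitem[GLM]{GLM}
E.~Giannelli, S.~Law and S.~Martin, On the $p'$-subgraph of the Young graph, \emph{Algebr. Represent. Theory} \textbf{22} (2019), 627--646; arXiv:1707.00366.

\bibitem[Hem]{Hem}
D.~J.~Hemmer, The complexity of certain Specht modules for the symmetric group, \emph{J. Algebraic Combin.} \textbf{30} (2009), 421--427; arXiv:0811.3544.

\bibitem[JK]{JK}
G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Encyclopedia of Mathematics and its Applications \textbf{16}, Addison-Wesley, 1981.

\bibitem[Law]{Law}
S.~Law, \emph{On problems in the representation theory of symmetric groups}, PhD thesis, University of Cambridge, 2019.

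\bibitem[Mac]{Mac}
I.~G.~Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} \textbf{3} (1971), 189--192.

\bibitem[Ols]{Ols}
J.~B.~Olsson, \emph{Combinatorics and representations of finite groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen, Heft 20, 1994.

\end{thebibliography}

\end{document}
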